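\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Di}{\lozenge}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clU}{\mathcal{U}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Ban}{\mathrm{Ban}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\var}{\mathrm{var}}

\title{On Modal Logics of Distance in Banach Spaces}
\author{Claude}
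\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a normed space, the closure of a set and its open $r$-neighbourhoods interpret the modalities of the logic of metric and topology. We give a complete axiomatization of the logic of all Banach spaces in this language with the universal modality. This logic is decidable, and it is the logic of each of $\ell_1$, $L_1[0,1]$ and $C[0,1]$. We then prove a dichotomy. If a class of Banach spaces is closed under finite representability and has a member of dimension at least two, then its logic either is this least logic or is not recursively enumerable. The first case occurs exactly when $\ell_1$ is a p-morphic image of a member of the class. It follows that no superreflexive space of dimension at least two has a recursively axiomatizable logic, even in the language of closure and a single distance modality. This covers finite-dimensional spaces with arbitrary norms, Hilbert spaces, and $L_p$ for $1<p<\infty$.
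\end{abstract}

\section{Introduction}

Let $X$ be a real normed space. For $P\subseteq X$ and $r>0$, put
\[
\Di_r P=\{x\mid \|x-y\|<r \text{ for some } y\in P\},
\]
and let $\Di P$ be the closure of $P$. Together with the universal modality $\exists$, these operations interpret a propositional modal language in $X$. The formulas valid in $X$ form the \emph{logic} of $X$, and similarly for a class of spaces.

With $\Di$ alone, every non-zero normed space has the logic S4 \cite{MT,RS}. Distance modalities were studied in \cite{KSSWZ,WZ,KWZ}. Wolter and Zakharyaschev \cite{WZ} axiomatized the logic of all metric spaces. In a language that also has closed-ball operators, they showed that the logic of $\mR$ is decidable and that of $\mR^2$ is not. Harding and Shapirovsky \cite{HS}, extending a theorem of Shehtman \cite{Sh}, axiomatized connected metric spaces in the language of $\Di$, $\exists$ and one distance modality. They conclude by singling out the axiomatization problem for Euclidean spaces, whose logics are known to depend on the dimension \cite{AGHSW}. Undecidability does not settle this problem, since an undecidable logic may still have a recursive set of axioms.

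In this paper we ask which Banach spaces, and which classes of them, can be axiomatized. Call a class of Banach spaces \emph{local} if it is closed under finite representability. These are the classes in which membership is decided by the finite-dimensional subspaces. Examples are the Hilbert spaces, the subspaces of $L_p$-spaces for a fixed $p$, the superreflexive spaces, and the spaces of a given type or cotype. We prove the following, both with one distance modality and with all rational ones.
\begin{itemize}
\item The logic of all Banach spaces is an explicitly axiomatized, decidable logic $\Ban$. It is also the logic of each of $\ell_1$, $L_1[0,1]$ and $C[0,1]$ (Theorem~\ref{thm:complete}).
\item If a local class has a member of dimension at least two, then its logic is $\Ban$ or is not recursively enumerable. It is $\Ban$ iff $\ell_1$ is a p-morphic image of some member (Theorem~\ref{thm:dichotomy}).
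\item The logic of a superreflexive space of dimension at least two is never recursively enumerable, even without the universal modality (Corollary~\ref{cor:super}).
\end{itemize}
So, dimensions $0$ and $1$ aside, a local class can be axiomatized only if its logic does not distinguish it from the class of all Banach spaces. For the Euclidean spaces $\mR^n$ with $n\geq 2$, no recursive axiomatization exists in the language of \cite[Section 5]{HS}. The situation is the reverse of that in first-order logic, where Hilbert spaces have a decidable theory and Banach spaces do not \cite{SAH}.

Both sides of the dichotomy rest on maps into trees, and we use ideas from three sources. Johnson, Lindenstrauss, Preiss and Schechtman \cite{JLPS} showed, by passing through metric trees, that a separable Banach space containing $\ell_1$ has every separable complete geodesic space as a Lipschitz quotient. Lemmas~\ref{lem:map} and~\ref{lem:branch}(2) are isometric variants of this idea. Wenger and Young \cite{WY} and Z\"ust \cite{Zu} showed that maps which enclose no area factor through trees. Lemma~\ref{lem:coarse} is a large-scale statement of the same kind, which we prove directly. Finally, we encode the word problem in finite complexes, in the manner of Adian, Rabin and Markov.

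Section~\ref{sec:logics} fixes the logics and their semantics. In Section~\ref{sec:trees} we satisfy every consistent formula in a complete tree. In Section~\ref{sec:complete} we transfer these models to Banach spaces and obtain completeness. The non-axiomatizability results and the dichotomy are proved in Section~\ref{sec:dichotomy}.

\section{Logics and models}\label{sec:logics}

\subsection{Language}

The set $A$ of \emph{parameters} is either $\{1\}$ or $\mQ_{>0}$. Formulas are built with the Boolean connectives and the modalities $\Di$, $\exists$ and $\Di_r$ for $r\in A$. The dual modalities are $\Box$, $\forall$ and $\Box_r$. All logics are normal. A logic has a recursive axiomatization iff it is recursively enumerable (r.e.).

\subsection{Axioms}

Following \cite{WZ,HS}, let $\mathrm{Metr}(A,\Di)$ be given by the following axioms, where $r,r_1,\dots,r_m\in A$:
\begin{enumerate}[(i)]
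\item $p\to\forall\exists p$, \ $p\to\exists p$, \ $\exists\exists p\to\exists p$, \ $\Di_rp\to\exists p$;
\item $p\to\Di_rp$, \ $p\to\Box_r\Di_rp$, \ and $\Di_{r_1}\cdots\Di_{r_m}p\to\Di_rp$ whenever $r_1+\dots+r_m\leq r$;
\item $p\to\Di p$, \ $\Di\Di p\to\Di p$, \ $\Di_r\Di p\to\Di_rp$.
\end{enumerate}
Connectedness is expressed by the formula $\Con$, which is $\exists p\wedge\exists\neg p\to\exists(\Di p\wedge\Di\neg p)$.

We need further axioms, reflecting that two points at distance less than $r$ lie in a connected set of diameter less than $r$. For $r\in A$, $n\geq 0$ and $\sigma\subseteq\{1,\dots,n\}$, put
\[
\alpha_\sigma=\bigwedge_{i\in\sigma}\Di_rp_i\;\wedge\bigwedge_{i\leq n,\ i\notin\sigma}\neg\Di p_i .
\]
With a new variable $q_\sigma$ for each $\sigma$, let $\Seg_{r,n}$ be the formula
\[
\bigwedge_\sigma\Bigl((\alpha_\sigma\to q_\sigma)\wedge\forall\neg(\alpha_\sigma\wedge\Di q_\sigma\wedge\Di\neg q_\sigma)\Bigr)\;\to\;\Box_r\bigvee_\sigma(\alpha_\sigma\wedge q_\sigma).
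\]

\begin{definition}
$\Ban(A)$ is the extension of $\mathrm{Metr}(A,\Di)$ by $\Con$, all the formulas $\Seg_{r,n}$, and the formulas $\Di_{r+s}p\to\Di_r\Di_sp$ for $r,s,r+s\in A$.
\end{definition}

\subsection{Semantics}

In a metric space, variables range over arbitrary subsets, $\Di$ is closure, $\exists$ is ``somewhere'', and $\Di_r$ is the modality of the relation $d(x,y)<r$. We write $\Log_A(X)$ and $\Log_A(\clK)$ for the logics of a space $X$ and a class $\clK$.

A map $\pi\colon X\to Y$ of non-empty metric spaces is a \emph{p-morphism} if it sends each open ball $B(x,r)$ onto $B(\pi x,r)$. It need not be linear when $X$ and $Y$ are normed. Such a map is onto, continuous and open. Hence $\pi^{-1}$ commutes with all the modalities, and $\Log_A(X)\subseteq\Log_A(Y)$.

\begin{proposition}\label{prop:sound}
$\Ban(A)$ is valid in every normed space.
\end{proposition}
\begin{proof}
Only $\Seg_{r,n}$ needs an argument. Assume that its premise holds at $x$, and that $\|x-y\|<r$. Let $I$ be the segment from $x$ to $y$, and let $\sigma$ be the set of those $i$ for which $I$ meets the closure of $p_i$. Then $\alpha_\sigma$ holds throughout $I$. By the premise, $q_\sigma$ holds at $x$ and $I$ misses the boundary of $q_\sigma$. Since $I$ is connected, $q_\sigma$ holds at $y$.
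\end{proof}

\begin{remark}\label{rem:scale}
It suffices to prove our results for $A=\{1\}$. For non-axiomatizability this is clear. For completeness and decidability, let $\vf$ be a formula with rational parameters, all of them multiples of $r$. In $\Ban(\mQ_{>0})$ the modality $\Di_{kr}$ is equivalent to $\Di_r^k$, so we may assume that $r$ is the only parameter in $\vf$. Let $\vf'$ be obtained by replacing $\Di_r$ with $\Di_1$. If $\vf$ is $\Ban(\mQ_{>0})$-consistent, then $\vf'$ is $\Ban(\{1\})$-consistent. By dilation, $\vf$ and $\vf'$ are satisfiable in the same normed spaces. So all proofs below assume $A=\{1\}$.
\end{remark}

\subsection{Trees and Banach spaces}

A \emph{tree} is an $\mR$-tree, that is, a geodesic metric space in which any two points are joined by a unique arc. A \emph{tree pseudometric} is a pseudometric satisfying the four-point condition
\[
\delta(a,b)+\delta(c,d)\leq\max\{\delta(a,c)+\delta(b,d),\ \delta(a,d)+\delta(b,c)\}.
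\]
We use the following standard facts \cite{Ch}. The metric of a tree satisfies this condition, and every set with a tree pseudometric has a distance-preserving map into a tree. The completion of a tree is a tree. Finitely many pairwise intersecting closed balls of a tree have a common point. Each point $y$ of a tree has a unique nearest point in a given closed subtree, its \emph{projection}. Every arc from $y$ to the subtree passes through this point, and the projection map is $1$-Lipschitz.

A Banach space $Y$ is \emph{finitely representable} in $X$ if, for each $\eps>0$, every finite-dimensional subspace of $Y$ is $(1+\eps)$-isomorphic to a subspace of $X$. For a non-principal ultrafilter $\clU$ on $\omega$, the \emph{ultrapower} $X_\clU$ is the space of bounded sequences in $X$ with the seminorm $\lim_\clU\|x_n\|$, modulo its null space. It is a Banach space, and it and its closed subspaces are finitely representable in $X$. The space $X$ is \emph{superreflexive} if every space finitely representable in it is reflexive. By Enflo's theorem, such a space has an equivalent norm $|\cdot|$ that is \emph{uniformly smooth}:
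\[
\beta(\tau)=\sup\Bigl\{\tfrac12(|u+v|+|u-v|)-1 \Bigm| |u|=1,\ |v|\leq\tau\Bigr\}=o(\tau)\quad\text{as }\tau\to0 .
\]
Finite-dimensional spaces, Hilbert spaces and $L_p$-spaces with $1<p<\infty$ are superreflexive. See \cite{BL} for these facts.

\section{Tree models of consistent formulas}\label{sec:trees}

\subsection{Quasimodels}

Fix a formula $\vf$. Let $\Gamma$ be the least set that contains $\vf$, is closed under subformulas, and contains $\Di\psi$ whenever it contains $\Di_1\psi$. This set is finite. A \emph{type} is a set $t\subseteq\Gamma$ that respects the Boolean connectives and satisfies
\[
\psi\in t\Rightarrow\Di\psi\in t\quad(\Di\psi\in\Gamma),\qquad\qquad
\Di\psi\in t\Rightarrow\Di_1\psi\in t\quad(\Di_1\psi\in\Gamma).
\]
We define two relations on types.
\begin{itemize}
\item $t\preceq t'$ iff every formula $\Di\psi$ in $t'$ is in $t$, and every formula $\Di_1\psi$ in $t$ is in $t'$.
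\item $t\,S\,t'$ iff for every $\Di_1\psi\in\Gamma$ we have $\Di\psi\in t'\Rightarrow\Di_1\psi\in t$ and $\Di\psi\in t\Rightarrow\Di_1\psi\in t'$.
\end{itemize}
Then $\preceq$ is a preorder, $S$ is reflexive and symmetric, and
\begin{equation}\label{eq:up}
t\,S\,s \text{ and } t\preceq t' \text{ imply } t'\,S\,s .
\end{equation}
A set of types is \emph{connected} if any two of its members are joined within it by a non-oriented $\preceq$-path. Two members of a set $W$ of types are \emph{linked} if they belong to a connected $S$-clique included in $W$. By \eqref{eq:up}, $\preceq$-comparable members of $W$ are linked.

\begin{definition}
A \emph{quasimodel} for $\vf$ is a connected set $W$ of types, one of which contains $\vf$, such that for all $t\in W$:
\begin{enumerate}[(Q1)]
\item for $\exists\psi\in\Gamma$, we have $\exists\psi\in t$ iff $\psi\in t'$ for some $t'\in W$;
\item if $\Di\psi\in t$, then $\psi\in t'$ for some $t'\in W$ with $t\preceq t'$;
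\item if $\Di_1\psi\in t$, then $\psi\in t'$ for some $t'\in W$ linked to $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:quasi}
Every $\Ban(\{1\})$-consistent formula has a quasimodel.
\end{lemma}
\begin{proof}
Let $M$ be the submodel of the canonical model generated by a point containing $\vf$. Let $R$ and $D$ interpret $\Di$ and $\Di_1$. By the Sahlqvist axioms of $\mathrm{Metr}(\{1\},\Di)$, the relation $R$ is a preorder, $D$ is reflexive and symmetric, $x\,D\,y\,R\,z$ implies $x\,D\,z$, and $\exists$ is universal in $M$. So $t(x)=x\cap\Gamma$ is a type, and $x\,R\,y$ implies $t(x)\preceq t(y)$. Put $W=\{t(x)\mid x\in M\}$. Conditions (Q1) and (Q2) are immediate.

For $C\subseteq W$, let $\chi_C$ be a Boolean combination of members of $\Gamma$ that holds at $x$ iff $t(x)\in C$. If $C$ is a component of $(W,\preceq)$, then $\Di\chi_C\wedge\Di\neg\chi_C$ holds nowhere in $M$. So $C=W$ by $\Con$, and $W$ is connected.

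To check (Q3), let $\Di_1\psi_1,\dots,\Di_1\psi_n$ list the formulas of this form in $\Gamma$. Substitute $\psi_i$ for $p_i$ in $\alpha_\sigma$, and let $W_\sigma$ be the set of types in $W$ satisfying the result. It is an upset of $(W,\preceq)$. It is also an $S$-clique: if $s,s'\in W_\sigma$ and $\Di\psi_i\in s'$, then $i\in\sigma$, and so $\Di_1\psi_i\in s$.

Fix $x\in M$. Let $C_\sigma$ be the component of $t(x)$ in $(W_\sigma,\preceq)$, or $\varnothing$ if $t(x)\notin W_\sigma$. Substitute $\chi_{C_\sigma}$ for $q_\sigma$. If $t(z)\in W_\sigma$, then the types of all $R$-successors of $z$ lie in the same component of $W_\sigma$ as $t(z)$. So the premise of $\Seg_{1,n}$ holds at $x$. By its conclusion, $x\,D\,y$ implies that $t(y)\in C_\sigma$ for some $\sigma$, and then $t(y)$ is linked to $t(x)$. This gives (Q3).
\end{proof}

\subsection{Labellings}

Fix a quasimodel $W$ for $\vf$. A \emph{labelling} of a non-empty metric space $X$ is a map $f\colon X\to W$ such that
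\begin{enumerate}[(L1)]
\item each $x$ has a neighbourhood on which $f\succeq f(x)$;
\item $d(x,y)<1$ implies $f(x)\,S\,f(y)$.
\end{enumerate}
It is \emph{full} if, in addition, for all $x\in X$ and $t\in W$,
\begin{enumerate}[(L1)]\setcounter{enumi}{2}
\item $f(x)\preceq t$ implies $d(x,f^{-1}(t))=0$;
\item if $t$ is linked to $f(x)$, then $d(x,f^{-1}(t))<1$.
\end{enumerate}
A full labelling is onto, by (L4) and the connectedness of $W$.

\begin{lemma}\label{lem:truth}
If $X$ has a full labelling, then $\vf$ is satisfiable in $X$.
\end{lemma}
\begin{proof}
Make a variable true at $x$ iff it belongs to $f(x)$. By induction on $\psi\in\Gamma$, we show that $\psi$ holds at $x$ iff $\psi\in f(x)$. The case of $\exists$ follows from (Q1), since $f$ is onto.

If $\Di\psi$ holds at $x$, then by (L1) some $t\succeq f(x)$ contains $\psi$. So $\Di\psi\in t$, and hence $\Di\psi\in f(x)$. The converse follows from (Q2) and (L3).

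If $\Di_1\psi$ holds at $x$, then by (L2) some $t$ with $f(x)\,S\,t$ contains $\psi$. So $\Di\psi\in t$, and hence $\Di_1\psi\in f(x)$. The converse follows from (Q3) and (L4).
\end{proof}

\subsection{Constructing a complete tree}

The tree must be complete, since we will map a whole Banach space into it. So we also have to label limit points.

\begin{lemma}\label{lem:tree}
Some complete tree has a full labelling.
\end{lemma}
\begin{proof}
Let $T$ be a subtree of $T'$, both complete and labelled. Call $T'$ an \emph{extension} of $T$ if the labellings agree on $T$, and $f(y)\succeq f(y_T)$ whenever $y\in T'$ and $d(y,T)<\frac12$. Here $y_T$ is the projection of $y$ to $T$. This relation is transitive. We show (A) how to meet one instance of (L3) or (L4) in an extension, and (B) how to take limits of chains of extensions. In (C) we iterate.

\smallskip\noindent\textbf{Step (A)}
Let $x\in T$. If $f(x)\preceq t$, attach a copy of $[0,1]$ to $x$ at $0$, and label $(0,1]$ by $t$. By \eqref{eq:up} this is a labelling. It gives an extension in which (L3) holds for $x$ and $t$.

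Now let $t\neq f(x)$ be linked to $f(x)$. Take a non-oriented $\preceq$-path $t_0=f(x),t_1,\dots,t_k=t$ inside an $S$-clique of $W$. By (L1), there is $\eta\in(0,\frac14)$ such that $f\succeq t_0$ on $B(x,2\eta)$. Attach a copy of $[0,1-\eta]$ to $x$ at $0$, and choose
\[
1-2\eta<a_1<\dots<a_k<1-\eta .
\]
Label the successive intervals between these points by $t_0,\dots,t_k$, with $t_0$ on $[0,a_1)$ and $t_k$ on $(a_k,1-\eta]$. Label $a_j$ by a $\preceq$-least one of $t_{j-1},t_j$. Then (L1) holds, and (L2) holds for any two new points.

Let $y$ be an old point and $y'$ a new one, with $d(y,y')<1$. If $f(y')=t_0$, then $f(y)\,S\,f(y')$ because $d(y,x)<1$. Otherwise $d(x,y')>1-2\eta$. Then $d(x,y)<2\eta$, and so $f(y)\succeq t_0$. Since $t_0\,S\,f(y')$, we get $f(y)\,S\,f(y')$ by \eqref{eq:up}. So we have a labelling. As $a_1>\frac12$, it gives an extension, and (L4) holds there for $x$ and $t$.

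\smallskip\noindent\textbf{Step (B)}
Let $(T_\alpha)$ be a well-ordered chain of extensions, and let $T$ be the completion of its union. For $z\in T$, write $z_\alpha$ for its projection to $T_\alpha$. Then $z_\alpha\to z$. If $d(z,T_\alpha)<\frac12$ and $\alpha\leq\alpha'$, then $f(z_\alpha)\preceq f(z_{\alpha'})$. Since $W$ is finite, the labels $f(z_\alpha)$ eventually stay in one $\preceq$-cluster. If $z$ is a new point, choose $f(z)$ in this cluster. Then for all $z\in T$ and all $\alpha$,
\begin{equation}\label{eq:limit}
d(z,T_\alpha)<\tfrac12 \quad\text{implies}\quad f(z_\alpha)\preceq f(z).
\end{equation}

To check (L1) at $z$, take $\alpha$ with $d(z,T_\alpha)<\frac14$ and $f(z_\alpha)\succeq f(z)$. For $y$ close to $z$, we have $f(y)\succeq f(y_\alpha)\succeq f(z_\alpha)\succeq f(z)$, by \eqref{eq:limit} and (L1) in $T_\alpha$. If $d(y,z)<1$, then $f(y_\alpha)\,S\,f(z_\alpha)$ for all $\alpha$, so $f(y)\,S\,f(z)$ by \eqref{eq:limit} and \eqref{eq:up}. Thus $T$ is labelled, and it is an extension of each $T_\alpha$.

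\smallskip\noindent\textbf{Step (C)}
By transfinite recursion using (A) and (B), each complete labelled tree $T$ has an extension $T^+$ in which (L3) and (L4) hold for all $x\in T$. These instances remain true in further extensions. Start with one labelled point and iterate $T\mapsto T^+$ through all countable ordinals, using (B) at limit stages. Every Cauchy sequence in the union lies in a single stage, so the union is complete. It is labelled by (B), and its labelling is full.
\end{proof}

\section{The logic of all Banach spaces}\label{sec:complete}

\subsection{Branching spaces}

The next property says that from any point one can move away from finitely many given points at once, at almost unit speed.

\begin{definition}\label{def:branch}
A normed space $X$ is \emph{branching} if it has a pseudometric $\delta$ with $\delta(x,y)\leq\|x-y\|$ such that, for all $x\in X$, all finite $E\subseteq X$ and all $0\leq r<r'$, there is $y\in X$ with
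\begin{equation}\label{eq:escape}
\|y-x\|<r' \qquad\text{and}\qquad \delta(y,s)\geq\delta(x,s)+r\ \text{ for all } s\in E .
\end{equation}
\end{definition}

A space is \emph{octahedral} \cite{Go} if for each finite-dimensional subspace $Y$ and each $\eps>0$ there is a unit vector $e$ with $\|z+\lambda e\|\geq(1-\eps)(\|z\|+|\lambda|)$ for all $z\in Y$ and $\lambda\in\mR$. The spaces $\ell_1$, $L_1[0,1]$ and $C[0,1]$ are standard examples. An octahedral space is branching, with $\delta$ its metric: take $y=x+\lambda e$, where $r<\lambda<r'$, the subspace $Y$ contains $x$ and $E$, and $\eps$ is small.

\begin{lemma}\label{lem:map}
Let $X$ be a separable branching space, $T$ a complete tree, and $\clP$ a countable family of non-empty subsets of $T$. There is a $1$-Lipschitz map $\pi\colon X\to T$ such that
\[
d(x,\pi^{-1}P)=d(\pi x,P)\qquad\text{for all } x\in X \text{ and } P\in\clP .
\]
\end{lemma}
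\begin{proof}
Fix a countable dense set $D\subseteq X$. We build $\pi$ on an increasing sequence of finite sets $E$, keeping $d(\pi s,\pi s')\leq\delta(s,s')$ for $s,s'\in E$. There are two kinds of steps.

First, any $x\in D$ can be added to $E$. The closed balls with centres $\pi s$ and radii $\delta(x,s)$, for $s\in E$, intersect pairwise. Let $\pi x$ be a common point of them.

Second, let $x\in D\cap E$ and $P\in\clP$, and let $r'>d(\pi x,P)$ be rational. Choose $p\in P$ with $r=d(\pi x,p)<r'$, and take $y$ as in \eqref{eq:escape}. For $s\in E$,
\[
d(p,\pi s)\leq r+\delta(x,s)\leq\delta(y,s).
\]
So we may put $\pi y=p$. If $y$ is already in $E$, the case $s=y$ shows that this agrees with the old value.

There are countably many steps of these kinds, and we arrange to perform them all. The resulting map is $1$-Lipschitz on a dense set, so it extends to $X$. The Lipschitz property gives $d(x,\pi^{-1}P)\geq d(\pi x,P)$. The second kind of step gives the reverse inequality for $x\in D$, and it holds for all $x$ by continuity.
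\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
The logic $\Ban(A)$ is decidable, and it is the logic of every separable branching space. In particular, it is the logic of each of $\ell_1$, $L_1[0,1]$ and $C[0,1]$, of the class of all Banach spaces, and of the class of all normed spaces.
\end{theorem}
\begin{proof}
Soundness is Proposition~\ref{prop:sound}. Let $X$ be separable and branching, and assume that $\vf$ has a quasimodel $W$. By Lemma~\ref{lem:tree}, there is a complete tree $T$ with a full labelling $f$. Apply Lemma~\ref{lem:map} to the sets $f^{-1}(t)$, $t\in W$. The map $f\circ\pi$ satisfies (L1) and (L2) since $\pi$ is $1$-Lipschitz. It satisfies (L3) and (L4) since $\pi$ preserves the distances to these sets. By Lemma~\ref{lem:truth}, $\vf$ is satisfiable in $X$.

Together with Lemma~\ref{lem:quasi} and soundness, this shows that three conditions are equivalent: $\vf$ is consistent, $\vf$ has a quasimodel, and $\vf$ is satisfiable in $X$. The second condition is decidable by a finite search.
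\end{proof}

\subsection{Which spaces are branching}

\begin{lemma}\label{lem:branch}\leavevmode
\begin{enumerate}[(1)]
\item A branching Banach space has a separable closed branching subspace.
\item A separable Banach space is branching iff it has a p-morphism onto $\ell_1$.
\item No superreflexive space is branching.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a countable $\mQ$-linear subspace $D$ that contains a solution $y$ of \eqref{eq:escape} for all $x\in D$, finite $E\subseteq D$ and rational $0\leq r<r'$. For $x$ and $E$ in the closure of $D$ and real $r<r'$, choose rationals $r<r_1<r_2<r'$. A solution for $r_1,r_2$ and close enough approximations of $x$ and $E$ in $D$ is a solution for $x,E,r,r'$.

(2) If $\pi\colon X\to\ell_1$ is a p-morphism, then $\delta(x,y)=\|\pi x-\pi y\|$ is as required, since solutions of \eqref{eq:escape} in $\ell_1$ lift to $X$.

Conversely, let $X$ be branching. Let $T$ be the set of $1$-Lipschitz paths $[0,a]\to\ell_1$, $a\geq0$, that start at $0$. The distance between two paths with domains $[0,a]$ and $[0,a']$ is $a+a'-2b$, where $[0,b]$ is the largest initial interval on which they agree. This is a tree, and it is complete because $\ell_1$ is. The endpoint map $e\colon T\to\ell_1$ is $1$-Lipschitz. Prolonging a path $\gamma$ by a segment shows that $d(\gamma,e^{-1}z)=\|e\gamma-z\|$ for all $z\in\ell_1$.

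Apply Lemma~\ref{lem:map} to the sets $e^{-1}z$, with $z$ in a countable dense set $Z\subseteq\ell_1$. Then $g=e\circ\pi$ is $1$-Lipschitz, and $d(x,g^{-1}z)=\|gx-z\|$ for $x\in X$ and $z\in Z$. Now let $z\in\ell_1$ be any point with $\|gx-z\|<r$. Choose $z_n\in Z$ converging to $z$, with $\|gx-z_1\|+\sum_n\|z_n-z_{n+1}\|<r$. Lift the $z_n$ one after another, starting from $x$, with steps of total length less than $r$. The lifts converge to a point $y\in B(x,r)$ with $gy=z$.

(3) Assume that $X$ is superreflexive and branching. Take an equivalent uniformly smooth norm $|\cdot|\leq\|\cdot\|$, and put $\lambda=\sup_{a\neq b}\delta(a,b)/|a-b|<\infty$. Let $\tau>0$ and $a\neq b$. Put $x=\frac12(a+b)$ and $h=\frac12|a-b|$, and solve \eqref{eq:escape} with $E=\{a,b\}$, $r=\tau h$ and $r'=2\tau h$. Then
\[
\delta(a,b)+2\tau h\;\leq\;\delta(y,a)+\delta(y,b)\;\leq\;\lambda(|y-a|+|y-b|)\;\leq\;2\lambda h\,(1+\beta(2\tau)).
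\]
Dividing by $2h$ and taking the supremum over $a,b$ gives $\tau\leq\lambda\beta(2\tau)$. This fails for small $\tau$.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

We assign a formula $\theta_w$ to each word $w$ in a group with unsolvable word problem. If $w=1$, then $\theta_w$ can be made true everywhere in any normed space of dimension at least two. If $w\neq1$, then every model of $\theta_w$ carries a function that looks like a tree metric at large scales, and this makes the ultrapower branching. The formula is defined in subsections \ref{sub:complex} and \ref{sub:formula}, and the two cases are treated in the three subsections after them.

\subsection{Complexes for words}\label{sub:complex}

By the Novikov--Boone theorem \cite{Ro}, there is a finitely presented group $H$ with unsolvable word problem. The words equal to $1$ in $H$ form an r.e.\ set, so the words $w\neq1$ do not. Let $G=H*\langle g_1,g_2\rangle$, where the second factor is free. If $w=1$, the commutators $[w,g_1]$ and $[w,g_2]$ are trivial. If $w\neq1$, they freely generate a free subgroup of $G$. Indeed, in any free product of two groups, the commutators of non-identity elements of the first factor with non-identity elements of the second freely generate a subgroup \cite[I.1.3]{Se}.

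Put $C=(\mZ/9\mZ)^2$. Let $\mT$ be the simplicial complex on $C\setminus\{0\}$ whose simplices are the non-empty subsets of the sets $c+\{0,1\}^2$ that do not contain $0$. There is a natural map, affine on simplices, from $\mT$ to the punctured torus $(\mR^2\setminus9\mZ^2)/9\mZ^2$. It is a homotopy equivalence: each tetrahedron collapses onto two triangles, and what remains is mapped homeomorphically onto the torus with an open diamond around $0$ removed. So $\pi_1(\mT)$ is free on two generators.

Given $w$, take the wedge of $\mT$ with a triangulated presentation complex of $G$. Attach two triangulated discs that identify the generators of $\pi_1(\mT)$ with $[w,g_1]$ and $[w,g_2]$. This gives a finite simplicial complex $K_w\supseteq\mT$, computable from $w$, with $\pi_1(K_w)\cong G$. By construction,
\begin{equation}\label{eq:group}
\pi_1(\mT)\to\pi_1(K_w)\ \text{ is trivial if } w=1, \text{ and injective if } w\neq1 .
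\end{equation}

\subsection{The formula}\label{sub:formula}

Take a variable $q_c$ for each $c\in C$, and a variable $p_v$ for each vertex $v$ of $K_w$. Let $\theta_w$ be the conjunction of the following formulas:
\begin{enumerate}[(F1)]
\item exactly one $q_c$ holds, and exactly one $p_v$ holds;
\item $q_c\to\Box_1\bigvee\{q_{c+e}\mid e\in\{-1,0,1\}^2\}$, for $c\in C$;
\item $q_c\to\Box_1^4\neg q_{c+e}$, for $c\in C$ and $e\in\{-4,4\}^2$;
\item $q_c\to\Di\Di_1\bigvee\{q_{c'}\mid c'_i=c_i+1\}$, for $c\in C$ and $i=1,2$;
\item $q_c\to p_c$, for $c\in C\setminus\{-1,0,1\}^2$;
\item $\neg\bigwedge_{v\in\sigma}\Di p_v$, for each non-empty set $\sigma$ of vertices that is not a simplex of $K_w$.
\end{enumerate}
At a point satisfying (F1), we call $c$ its \emph{position} and $v$ its \emph{colour}. Formulas (F2)--(F4) say that positions behave like two coordinates read modulo $9$. Formulas (F5) and (F6) say that colours follow a continuous map to $K_w$ which agrees with the position away from $0$. Note that $\exists$ does not occur in $\theta_w$.

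\subsection{Trivial words}

\begin{lemma}\label{lem:yes}
If $w=1$ and $X$ is a normed space of dimension at least two, then $\theta_w$ is true everywhere in $X$ under some valuation.
\end{lemma}
\begin{proof}
There are functionals $u_1,u_2$ of norm one with $\|u_1\pm u_2\|\leq\sqrt2$. Indeed, by the intermediate value theorem there are $u_1,u_2$ of norm one with $\|u_1+u_2\|=\|u_1-u_2\|=a$ for some $a$. If $a>\sqrt2$, replace them with $(u_1\pm u_2)/a$, whose sum and difference have norm $2/a$.

Put $u=(u_1,u_2)\colon X\to\mR^2$. For $z\in\mR^2$, put $N(z)=(\lfloor z_1+\frac12\rfloor,\lfloor z_2+\frac12\rfloor)$. Let the position of $x$ be $N(ux)$ modulo $9$. Then (F2) holds. If (F3) failed, there would be $x,y$ with $\|x-y\|<4$ and $N(uy)-N(ux)\in\{-4,4\}^2$. This gives
\[
6<|u_1(y-x)|+|u_2(y-x)|\leq4\sqrt2,
\]
which is false. Formula (F4) holds since for each $\eps>0$ there is $e\in X$ with $u_i(e)=1$ and $\|e\|<1+\eps$.

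It remains to define colours. For $z\in\mR^2$ outside the open squares $p+(-1,1)^2$, $p\in9\mZ^2$, put
\[
k(z)=\sum_{n\in\mZ^2}(1-|z_1-n_1|)^+\,(1-|z_2-n_2|)^+\,[n],
\]
where $[n]$ is the vertex $n$ modulo $9$ and $a^+=\max\{a,0\}$. This is a continuous map to $\mT$, and the coefficient of $[N(z)]$ in $k(z)$ is at least $\frac14$. By \eqref{eq:group}, its restriction to the boundary of each removed square is null-homotopic in $K_w$. So $k$ extends to a continuous map $k\colon\mR^2\to K_w$.

If the position $c$ of $x$ is not in $\{-1,0,1\}^2$, then $ux$ is outside the removed squares, and we give $x$ the colour $c$. Otherwise we give $x$ a colour with the largest barycentric coordinate in $k(ux)$. Then (F1) and (F5) hold. In both cases the colour of $x$ has coordinate at least $1/m$ in $k(ux)$, where $m\geq4$ is the number of vertices of $K_w$. By continuity, if $\Di p_v$ holds at $x$, then $v$ has a positive coordinate in $k(ux)$. The vertices with this property form a simplex, so (F6) holds.
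\end{proof}

\subsection{Non-trivial words}

For the rest of this section, $\mR^2$ carries the norm
\[
|(a,b)|=\max\bigl\{|a|,\ |b|,\ \tfrac47(|a|+|b|)\bigr\},
\]
and $|\cdot|_\infty$ denotes the maximum norm.

\begin{lemma}\label{lem:coarse}
Let $w\neq1$, and let $\theta_w$ be true at every point of an open ball $B$ of a normed space. There are maps $F=(F_1,F_2)\colon B\to\mZ^2$ and $\rho\colon B\times B\to[0,\infty)$ such that:
\begin{enumerate}[(i)]
\item $|F(x)-F(y)|-60\leq\rho(x,y)\leq\|x-y\|$;
\item on any four points of $B$, $\rho$ differs by at most $60$ from a tree pseudometric;
\item if $B(x,2)\subseteq B$, $i\in\{1,2\}$ and $0<\eps\leq1$, then there is $y$ with $\|y-x\|<1+\eps$ and $F_i(y)=F_i(x)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The plan is as follows. (A) Lift positions to $\mZ^2$, which gives $F$, and approximate $F$ by a continuous map $f$. (B) Use the colours and \eqref{eq:group} to show that loops whose $f$-images keep away from $9\mZ^2$ do not wind around these points. (C) Push $f$ onto a square grid, and lift it to the universal cover of the grid, which is a tree. (D) Define $\rho$ by measuring arcs of this tree, ignoring small oscillations.

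\smallskip\noindent\textbf{Step (A)}
Write $c(x)$ for the position of $x\in B$. If $x,y\in B$ and $\|x-y\|<1$, then by (F2) there is a unique $e(x,y)\in\{-1,0,1\}^2$ with $c(y)=c(x)+e(x,y)$. For three points at pairwise distances less than $1$, we have $e(x,y)+e(y,z)=e(x,z)$, since the two sides are congruent modulo $9$ and differ by at most $3$ in each coordinate. As $B$ is convex, a closed chain with steps shorter than $1$ can be contracted through such triangles. So the sum of $e$ along it is $0$. Hence there is $F\colon B\to\mZ^2$ with $F\equiv c$ modulo $9$ and $F(y)-F(x)=e(x,y)$ whenever $\|x-y\|<1$.

Subdividing segments gives $|F_i(x)-F_i(y)|\leq\|x-y\|+1$. With (F4), this gives (iii). If $\|x-y\|<4$, then both $|F_i(x)-F_i(y)|$ are at most $4$, and by (F3) their sum is at most $7$. Subdividing an arbitrary segment into $\lfloor\|x-y\|/4\rfloor+1$ equal parts, we obtain
\begin{equation}\label{eq:F}
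|F(x)-F(y)|\leq\|x-y\|+4\qquad(x,y\in B).
\end{equation}
Define $f=(f_1,f_2)\colon B\to\mR^2$ by $f_i(x)=\inf_{y\in B}(F_i(y)+\|x-y\|)$. Each $f_i$ is $1$-Lipschitz, and $F_i-1\leq f_i\leq F_i$.

\smallskip\noindent\textbf{Step (B)}
Let $U$ be the open set of all $x\in B$ with $|f(x)-p|_\infty>2$ for every $p\in9\mZ^2$. For $x\in U$ we have $c(x)\notin\{-1,0,1\}^2$, so by (F5) the colour of $x$ is $c(x)$. We claim that
\begin{equation}\label{eq:loops}
\text{for every loop $\gamma$ in $U$, the loop $f\circ\gamma$ is null-homotopic in $\mR^2\setminus9\mZ^2$.}
\end{equation}
Extend $\gamma$ to a continuous map from a disc to $B$. By (F6), each point of $B$ has a neighbourhood whose colours form a simplex of $K_w$. So for a fine enough triangulation of the disc, the colours of the images of the vertices define a simplicial map from the disc to $K_w$. We may also assume that the image under $\gamma$ of each boundary edge has diameter less than $1$.

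Let $x_0,\dots,x_m=x_0$ be the images of the boundary vertices. Then $c(x_0),\dots,c(x_m)$ is an edge loop in $\mT$ that is null-homotopic in $K_w$. By \eqref{eq:group}, it is null-homotopic in $\mT$. Its image in the punctured torus lifts to the closed polygon with vertices $F(x_0),\dots,F(x_m)$. So this polygon is null-homotopic in $\mR^2\setminus9\mZ^2$.

If $x$ is on the part of $\gamma$ from $x_j$ to $x_{j+1}$, then $F(x_j)$ and $F(x_{j+1})$ are within $2$ of $f(x)$ in the maximum norm. Since $x\in U$, the straight-line homotopy from $f\circ\gamma$ to the polygon avoids $9\mZ^2$. This proves \eqref{eq:loops}.

\smallskip\noindent\textbf{Step (C)}
For $p\in9\mZ^2$, put $Q_p=p+[-\frac92,\frac92]^2$. Let $\Lambda$ be the union of the boundaries $\partial Q_p$. Then $\Lambda$ is a graph and $f^{-1}(\Lambda)\subseteq U$.

Fix $p$. The set $U$ is locally path connected, so by \eqref{eq:loops} the polar angle of $f(x)-p$ has a continuous real-valued branch on $U$. Restrict this branch to the closed set $f^{-1}(\partial Q_p)$, and extend it by Tietze's theorem to a continuous real function on $f^{-1}(Q_p)$. For $x\in f^{-1}(Q_p)$, let $h(x)$ be the point of $\partial Q_p$ whose polar angle about $p$ is the value of this function at $x$.

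Each of these maps agrees with $f$ on $f^{-1}(\partial Q_p)$. The sets $f^{-1}(Q_p)$ form a locally finite closed cover of $B$, so the maps glue to a continuous $h\colon B\to\Lambda$. We have $|h-F|_\infty\leq10$, and hence $|h-F|\leq12$. By \eqref{eq:F},
\begin{equation}\label{eq:h}
|h(x)-h(y)|\leq\|x-y\|+30 .
\end{equation}
Let $P\colon\widetilde\Lambda\to\Lambda$ be the universal covering. Then $\widetilde\Lambda$ is a tree. Since $B$ is simply connected, $h=P\circ g$ for a continuous $g\colon B\to\widetilde\Lambda$.

\smallskip\noindent\textbf{Step (D)}
For $\xi,\zeta\in\widetilde\Lambda$, consider the truncated variation
\[
\var(\xi,\zeta)=\sup\sum_{j<m}\bigl(|P\xi_j-P\xi_{j+1}|-30\bigr)^+,
\]
where $\xi_0,\dots,\xi_m$ ranges over the finite sequences that lie in order on the arc from $\xi$ to $\zeta$. Put $\rho(x,y)=\var(gx,gy)$. Taking only the two endpoints gives
\[
\rho(x,y)\geq|h(x)-h(y)|-30\geq|F(x)-F(y)|-60 .
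\]
For the upper bound, let $\xi_0,\dots,\xi_m$ lie in order on the arc from $gx$ to $gy$. The image under $g$ of the segment from $x$ to $y$ passes through each $\xi_j$. Let $x_j$ be the first point of the segment with $gx_j=\xi_j$. Since $\widetilde\Lambda$ is a tree, the $x_j$ lie in order on the segment. By \eqref{eq:h}, the $j$-th term of the sum is at most $\|x_j-x_{j+1}\|$. So $\rho(x,y)\leq\|x-y\|$, and (i) is proved.

For $a,b\geq0$ we have $(a+b-30)^+\leq(a-30)^++(b-30)^++30$. So for $\eta$ on the arc from $\xi$ to $\zeta$,
\begin{equation}\label{eq:additive}
0\leq\var(\xi,\zeta)-\var(\xi,\eta)-\var(\eta,\zeta)\leq30 .
\end{equation}
Given four points of $\widetilde\Lambda$, cut the subtree they span into arcs, at these points and at its branch points. Give each arc the length $\var$ of its endpoints. This defines a tree pseudometric on the four points. The path between any two of them consists of at most three of the arcs. So (ii) follows from \eqref{eq:additive}.
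\end{proof}

\subsection{Passing to the ultrapower}

\begin{lemma}\label{lem:ultra}
Let $X$ be a Banach space. Assume that for each $n\geq1$ there are a word $w\neq1$ and a valuation making $\theta_w$ true throughout an open ball of radius $n^2$ in $X$. Then $X_\clU$ is branching.
\end{lemma}
\begin{proof}
After translations, the balls are $B_n=B(0,n^2)$. Let $F^n$ and $\rho_n$ be given by Lemma~\ref{lem:coarse}. If $x=(x_n)$ is a bounded sequence, then $nx_n\in B_n$ for large $n$. For bounded sequences $x$ and $y$, put
\[
\Phi(x)=\lim_\clU\frac{F^n(nx_n)-F^n(0)}{n},\qquad\qquad
\delta(x,y)=\lim_\clU\frac{\rho_n(nx_n,ny_n)}{n}.
\]
By Lemma~\ref{lem:coarse}(i,ii), the limits are finite, $\delta$ is a tree pseudometric, and
\begin{equation}\label{eq:Phi}
|\Phi(x)-\Phi(y)|\leq\delta(x,y)\leq\|x-y\| .
\end{equation}
In particular, $\Phi=(\Phi_1,\Phi_2)$ and $\delta$ are well defined on $X_\clU$.

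Let $x\in X_\clU$, $r>0$ and $i\in\{1,2\}$. Starting at $nx_n$, apply Lemma~\ref{lem:coarse}(iii) $\lfloor nr\rfloor$ times with $\eps=1/n$. All the points involved have norm $O(n)$, so this is possible for large $n$. Dividing the endpoints by $n$, we obtain $y\in X_\clU$ with
\begin{equation}\label{eq:ascent}
\|y-x\|\leq r\qquad\text{and}\qquad\Phi_i(y)=\Phi_i(x)+r .
\end{equation}

Call $(x,y)$ an \emph{$i$-pair} if $|\Phi_i(x)-\Phi_i(y)|=\|x-y\|$. By \eqref{eq:Phi}, any two points on the segment between them also form an $i$-pair, and $\delta$ agrees with the norm distance on this segment. We claim that
\begin{equation}\label{eq:corner}
\text{if $(x,a)$ is a $1$-pair and $(x,b)$ is a $2$-pair, then } \delta(a,b)=\delta(a,x)+\delta(x,b).
\end{equation}
Map $(X_\clU,\delta)$ into a tree, preserving distances. The two segments become geodesics from a common point. If \eqref{eq:corner} fails, they share an initial part of some length $\tau>0$. Let $a'$ and $b'$ be the points of the two segments at distance $\tau$ from $x$. Then $\delta(a',b')=0$, so $\Phi(a')=\Phi(b')$. Hence both coordinates of $\Phi(a')-\Phi(x)$ have absolute value $\tau$. The norm of this vector is $\frac87\tau>\|a'-x\|$, which contradicts \eqref{eq:Phi}.

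Now let $x$, $E$ and $r<r'$ be as in Definition~\ref{def:branch}. Take an integer $m$ greater than the size of $E$, and $\eta>0$ with $r+2m\eta<r'$. Put $R=r+m\eta$. By \eqref{eq:ascent}, there are points $z_0=x,z_1,\dots,z_m$ with
\[
\|z_{j+1}-z_j\|\leq\eta\qquad\text{and}\qquad\Phi_1(z_{j+1})=\Phi_1(z_j)+\eta .
\]
Any two of them form a $1$-pair. By \eqref{eq:ascent} again, there are $2$-pairs $(z_j,y_j)$ with $\|y_j-z_j\|=R$. Then $\|y_j-x\|\leq R+m\eta<r'$.

Let $j\neq k$, and put $d=\delta(z_j,z_k)>0$. By \eqref{eq:corner}, $\delta(y_j,z_k)=\delta(z_j,y_k)=R+d$. The four-point condition gives
\[
2R+2d\leq\max\{2R,\ \delta(y_j,y_k)+d\},
\]
so $\delta(y_j,y_k)\geq2R$. For $s\in E$, the four-point condition now gives
\[
2R+\delta(x,s)\;\leq\;\delta(y_j,y_k)+\delta(x,s)\;\leq\;\max\{\delta(y_j,s),\delta(y_k,s)\}+R+m\eta .
\]
So at least one of $\delta(y_j,s)$, $\delta(y_k,s)$ is at least $\delta(x,s)+r$. Thus each $s\in E$ rules out at most one of $y_1,\dots,y_m$, and one of these points satisfies \eqref{eq:escape}.
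\end{proof}

\subsection{The theorem}

\begin{proposition}\label{prop:nonre}
Let $\clK$ be a class of Banach spaces with a member of dimension at least two. Assume that no separable branching Banach space is finitely representable in a member of $\clK$. Then $\Log_A(\clK)$ is not r.e. Moreover, for each $X\in\clK$ of dimension at least two, the fragment of $\Log_A(X)$ in the modalities $\Di$ and $\Di_1$ is not r.e.
\end{proposition}
\begin{proof}
Let $X\in\clK$. By Lemma~\ref{lem:branch}(1), $X_\clU$ is not branching. So by Lemma~\ref{lem:ultra}, there is $n$, depending only on $X$, such that for $w\neq1$ the formula $\theta_w$ is never true throughout an open ball of radius $n^2$ in $X$. If $\dim X\geq2$, this and Lemma~\ref{lem:yes} give
\[
\neg\Box_1^{\,n^2}\theta_w\in\Log_A(X)\quad\text{iff}\quad w\neq1 .
\]
In the same way, $\neg\forall\theta_w\in\Log_A(\clK)$ iff $w\neq1$. The formulas are computable from $w$, and the set of words $w\neq1$ is not r.e.
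\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\clK$ be a local class of Banach spaces with a member of dimension at least two. The following are equivalent:
\begin{enumerate}[(1)]
\item $\Log_A(\clK)$ is recursively axiomatizable;
\item $\Log_A(\clK)$ is decidable;
\item $\Log_A(\clK)=\Ban(A)$;
\item $\ell_1$ is a p-morphic image of a member of $\clK$.
\end{enumerate}
If these conditions fail, then no member of $\clK$ of dimension at least two has a recursively axiomatizable logic.
\end{theorem}
\begin{proof}
If (4) holds, then $\Ban(A)\subseteq\Log_A(\clK)\subseteq\Log_A(\ell_1)=\Ban(A)$ by Theorem~\ref{thm:complete}. This gives (3). By the same theorem (3) implies (2), and (2) implies (1).

If (4) fails, then no separable member of $\clK$ is branching, by Lemma~\ref{lem:branch}(2). Since $\clK$ is local, Proposition~\ref{prop:nonre} applies. It shows that (1) fails, and it gives the last statement.
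\end{proof}

A space finitely representable in a superreflexive space is itself superreflexive. So Lemma~\ref{lem:branch}(3) and Proposition~\ref{prop:nonre} yield the following.

\begin{corollary}\label{cor:super}
The logic of a superreflexive space of dimension at least two is not r.e., already in the modalities $\Di$ and $\Di_1$. If a class of superreflexive spaces has a member of dimension at least two, then its logic is not r.e.
\end{corollary}

\begin{corollary}\leavevmode
\begin{enumerate}[(1)]
\item For $n\geq2$ and any norm on $\mR^n$, the logic of this space is not recursively axiomatizable. The same holds for the class of all Euclidean spaces, and for the class of all finite-dimensional normed spaces.
\item For $1\leq p<\infty$, the logics of $\ell_p$ and $L_p[0,1]$ are recursively axiomatizable iff $p=1$, in which case they are decidable.
\end{enumerate}
\end{corollary}

\section{Concluding remarks}

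A local class is on the decidable side of Theorem~\ref{thm:dichotomy} if it contains $\ell_1$. It is on the other side if all its members are reflexive. A Banach lattice in which $\ell_1$ is not finitely representable is superreflexive \cite[Section 1.f]{LT}, so these two cases cover every local class generated by a single lattice. In general they are not exhaustive, since there are non-reflexive spaces in which $\ell_1$ is not finitely representable \cite{Ja}. The dichotomy holds for the classes generated by such spaces, but we do not know on which side they fall. Is $\ell_1$ finitely representable in every Banach space that has a p-morphism onto $\ell_1$? If so, condition (4) of Theorem~\ref{thm:dichotomy} can be replaced by $\ell_1\in\clK$.

For a single space $X$, Proposition~\ref{prop:nonre} gives no information when $\ell_1$ is finitely representable in $X$. In particular, we have not determined whether the logic of $c_0$ is decidable.

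Finally, the proof of non-axiomatizability uses the closure modality in (F6), to describe homotopies of unbounded complexity inside a cell of fixed size. So it does not apply to the unimodal logics studied in \cite{AGHSW}.

\end{document}
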